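\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,mathtools,ebproof,xspace}

\title{A Complete Infinitary Sequent Calculus for FO(ID), with Cut-Elimination for Total Definitions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Complete Infinitary Sequent Calculus for FO(ID)}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\fo}{\textup{FO}\xspace}
\newcommand{\foid}{\textup{FO(ID)}\xspace}
\newcommand{\scinf}{\ensuremath{\mathrm{SC}^{\infty}_{\mathrm{FO(ID)}}}\xspace}
\newcommand{\gcinf}{\ensuremath{\mathrm{GC}^{\infty}}\xspace}
\newcommand{\gccyc}{\ensuremath{\mathrm{GC}^{\circlearrowleft}}\xspace}
\newcommand{\true}{\mathbf{t}}
\newcommand{\false}{\mathbf{f}}
\newcommand{\unknown}{\mathbf{u}}
\newcommand{\sA}{\mathfrak{A}}
\newcommand{\sB}{\mathfrak{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sS}{\mathcal{S}}
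\newcommand{\leqp}{\leq_{\mathrm{p}}}
\newcommand{\geqp}{\geq_{\mathrm{p}}}
\newcommand{\defp}[1]{\mathrm{def}(#1)}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\At}{\mathit{At}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Wlo}{W_{\mathrm{lo}}}
\newcommand{\Whi}{W_{\mathrm{hi}}}
\newcommand{\cp}[2]{\langle #1,#2\rangle}
\newcommand{\ir}[3]{\dfrac{#1}{#2}\,\textup{(#3)}}

\begin{document}
\maketitle

\begin{abstract}
The logic \foid adds non-monotone inductive definitions to first-order logic and lets them occur under arbitrary connectives and quantifiers. Van den Eede recently gave an infinitary sequent calculus that is sound and complete for sequents with a single definition, placed in the antecedent. Cut was shown to be eliminable when that definition is positive. General sequents, cut-elimination for stratified or total definitions, and proofs of totality were left open. We settle these three problems. The existing trace condition turns out to be unsound for two definitions. By refining it and adding one rule, we obtain a calculus that is sound and complete for all \foid-sequents and needs only finitely many cuts, all at the root. Its cyclic fragment is complete for propositional \foid. For the original calculus, we characterize cut-free provability by three-valued well-founded models and deduce cut-elimination for every total definition. Finally, we express totality by a sequent, which has a cut-free proof whenever it is valid.
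\end{abstract}

\section{Introduction}

\subsection{Non-Monotone Inductive Definitions}

Many inductive definitions refer to the absence of objects from the set being defined. For example, a position in a game is winning if some move leads to a position that is not winning. In the logic \foid \cite{DT08}, this is written as
\[
\Phi_W \doteq \{\, \forall x: \mathit{Win}(x) \leftarrow \exists y: \mathit{Move}(x,y) \land \lnot \mathit{Win}(y) \,\}.
\]
Such a definition is interpreted by the well-founded semantics \cite{VRS91,DV07}, which may leave some atoms undecided. If it never does, the definition is \emph{total}. Stratified definitions are total. The definition $\Phi_W$ decides every position of a game without infinite plays, but it decides no position of a game that consists of a single cycle.

A definition of \foid is itself a formula. A theory may therefore contain two definitions of one predicate, or definitions that depend on each other. A definition may also be negated, quantified, or claimed as the conclusion of a theorem. A proof system for the whole logic has to handle each of these uses.

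\subsection{Proofs with Inductive Definitions}

Brotherston and Simpson \cite{BS11} formalized reasoning by infinite descent for positive definitions. Their proofs are possibly infinite trees subject to a \emph{trace condition}, and their infinitary calculus is complete without cut. Van den Eede \cite{VdE26} carried this approach over to non-monotone definitions. The resulting calculus \scinf is the starting point of our work. It is sound and complete for sequents $\Phi,\Gamma\vdash\Delta$ in which $\Phi$ is a definition and all other formulae are first-order. Several definitions are covered only if they can be merged without changing the models. The completeness proof applies cut to every formula. Cut is shown to be eliminable for positive $\Phi$, and to be restrictable to instances of excluded middle for stratified $\Phi$. The first three open problems of \cite{VdE26} ask for a sound treatment of general sequents, for cut-elimination with stratified or total definitions, and for a way to prove totality.

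Other calculi for \foid use well-founded proofs. The calculus of Van den Eede and Denecker \cite{VD26} admits general sequents. It is finitary and hence incomplete. It is also sound for the stable semantics, so it misses even some propositional validities. Hou, Wittocx and Denecker \cite{HWD12} give a calculus for a fragment of propositional \foid. They introduce a definition on the right by comparing it with a renamed copy, provided that it is total. Hou and Denecker \cite{HD09} enlarge the language with least fixpoint expressions and use a rule with infinitely many premises.

We draw on several established ideas. The search tree comes from \cite{BS11,VdE26}, and the ordinal measure for soundness from \cite{VdE26}. Our new rule replaces the renamed copy of \cite{HWD12} by two interlocking copies. These describe the oscillating pairs of alternating fixpoint theory \cite{VG93,DMT00}; a similar doubling is used for logic programs in \cite{JNSSY06}. The use of three-valued structures to analyze cut-free proofs goes back to Sch\"utte \cite{Sch60}. For definitions and logic programs, with well-founded proofs, the role of cut has been studied by Halln\"as \cite{Hal91} and by J\"ager and St\"ark \cite{JS98}. The ordinals that we extract from a failed proof search resemble the signatures of Streett and Emerson \cite{SE89}.

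\subsection{Contributions}

We introduce an infinitary calculus \gcinf for general \foid-sequents, together with its cyclic fragment \gccyc, and prove the following.
\begin{itemize}
\item \gcinf is sound and complete for \emph{all} \foid-sequents. It suffices to use at most one cut per defined predicate, at the root (Theorems~\ref{thm:sound} and~\ref{thm:complete}). The trace condition has to change, since that of \cite{VdE26} is unsound for two definitions (Example~\ref{ex:unsound}).
\item \gccyc is complete for all propositional \foid-sequents (Theorem~\ref{thm:prop}).
\item A sequent is cut-free provable in \scinf iff no three-valued well-founded model refutes it (Theorem~\ref{thm:cutfree}).
\item In \scinf, cut-elimination extends from positive to total definitions, and cut-restriction extends from stratified to arbitrary definitions (Theorems~\ref{thm:elim} and~\ref{thm:restrict}).
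\item Every true statement of totality relative to a finite theory is provable (Theorem~\ref{thm:total}). Moreover, totality is necessary for cut-elimination once auxiliary monotone definitions are allowed (Theorem~\ref{thm:sharp}).
\end{itemize}

\subsection{Overview}

Section~\ref{sec:foid} recalls \foid. Sections~\ref{sec:inf} and~\ref{sec:cyc} present the two calculi. Sections~\ref{sec:sound}, \ref{sec:complete}, \ref{sec:cut} and~\ref{sec:total} treat soundness, completeness, cut-elimination and totality, and Section~\ref{sec:concl} concludes. The longer proofs are given in full in the appendices.

\section{FO(ID)}\label{sec:foid}

The notions in this section are standard \cite{DT08,DV07,VdE26}, apart from some notation and a convention on the value of a definition in a three-valued structure.

\subsection{Syntax}

We fix a countable vocabulary with infinitely many predicate symbols of every arity and infinitely many \emph{object symbols}, i.e., nullary function symbols. Object symbols serve both as variables and as constants. \fo-formulae are built from atoms $P(\bar t)$, $t=s$, $\top$, $\bot$ with $\lnot,\land,\lor,\Rightarrow,\forall,\exists$. An occurrence in a formula is \emph{positive} if it lies under an even number of negations and antecedents of implications, and \emph{negative} otherwise.

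A \emph{definition} $\Phi$ is a finite set of \emph{rules} $\forall\bar x: P(\bar t)\leftarrow\varphi$, whose \emph{bodies} $\varphi$ are \fo-formulae. The predicates in the \emph{heads} $P(\bar t)$ form the set $\defp\Phi$ of \emph{defined predicates}. The other symbols occurring freely in $\Phi$ are its \emph{parameters}. \foid-formulae are built like \fo-formulae, with definitions as additional base cases. We identify expressions up to renaming of bound symbols. Substitution avoids capture and also acts inside definitions.

We call $\Phi$ \emph{monotone} if no defined predicate occurs negatively in a body. This includes the positive definitions of \cite{VdE26}. We call $\Phi$ \emph{stratified} if its defined predicates can be assigned levels in $\mathbb N$ so that a defined predicate in a body never has a higher level than the head, and has a lower level when it occurs negatively. For a set $\Pi$ of predicates, $\Phi\setminus\Pi$ consists of the rules of $\Phi$ whose head predicate is not in $\Pi$.

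\begin{definition}
A \emph{sequent} is an expression $\Gamma\vdash\Delta$ with $\Gamma$ and $\Delta$ finite sets of \foid-formulae. It is \emph{simple} if it has the form $\Phi,\Gamma'\vdash\Delta$, where $\Phi$ is a definition and $\Gamma'\cup\Delta$ consists of \fo-formulae. A \emph{left occurrence} of a definition in $\Gamma\vdash\Delta$ is a positive occurrence in a member of $\Gamma$ or a negative occurrence in a member of $\Delta$.
\end{definition}

For tuples of predicates with matching arities, $\bar P\equiv\bar Q$ is the conjunction of the formulae $\forall\bar y:(P_k(\bar y)\Rightarrow Q_k(\bar y))\land(Q_k(\bar y)\Rightarrow P_k(\bar y))$. For a finite set $\Pi$ of predicates, we put
\[
\EM(\Pi)=\{\,\forall\bar y: Q(\bar y)\lor\lnot Q(\bar y)\mid Q\in\Pi\,\}.
\]

\subsection{Well-Founded Semantics}

A \emph{three-valued structure} $\sA$ interprets function symbols and equality classically, and predicates as maps into $\{\true,\false,\unknown\}$. All our structures interpret the entire vocabulary. The letter $\sI$ is reserved for two-valued structures. Connectives and quantifiers are evaluated by the strong Kleene tables. We write $\sA\leqp\sB$ if $\sB$ arises from $\sA$ by deciding some unknown atoms. In that case, an \fo-formula that is true or false in $\sA$ has the same value in $\sB$.

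Let $\Phi$ be a definition, and let $\sA$ be two-valued on the parameters of $\Phi$. Let $\At$ be the set of \emph{domain atoms} $P(\bar a)$, where $P\in\defp\Phi$ and $\bar a$ is a tuple of domain elements. The \emph{body} $\varphi_A$ of $A=P(\bar a)$ is the disjunction of the formulae $\exists\bar x:\bar a=\bar t\land\varphi$ over all rules $\forall\bar x:P(\bar t)\leftarrow\varphi$ of $\Phi$.

A \emph{well-founded induction} of $\Phi$ over $\sA$ is a sequence $(\sA_\alpha)_{\alpha\leq\beta}$ of structures that agree with $\sA$ outside $\defp\Phi$. In $\sA_0$, all of $\At$ is unknown. At limit ordinals, one takes the $\leqp$-limit. The structure $\sA_{\alpha+1}$ arises from $\sA_\alpha$ by choosing a non-empty set $Z\subseteq\At$ of unknown atoms and either
\begin{itemize}
\item making them true, provided that $\varphi_A$ is true in $\sA_\alpha$ for all $A\in Z$; or
\item making them false, provided that $\varphi_A$ is false in $\sA_{\alpha+1}$ for all $A\in Z$.
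\end{itemize}
Every well-founded induction extends to one that admits no further step. All such terminal inductions end in the same structure \cite{DV07}, the \emph{well-founded model} $\wf_\Phi(\sA)$. Three properties follow at once:
\begin{description}
\item[(W1)] $\sA_\alpha\leqp\wf_\Phi(\sA)$ for all $\alpha$.
\item[(W2)] If $A\in\At$ is true in $\sA_\alpha$, then $\varphi_A$ is true in $\sA_\gamma$ for some $\gamma<\alpha$.
\item[(W3)] If $A\in\At$ is false in $\sA_\alpha$, then $\varphi_A$ is false in $\sA_\alpha$.
\end{description}
We say that $\Phi$ is \emph{total in} $\sI$ if $\wf_\Phi(\sI)$ is two-valued, and \emph{total} if this holds for all $\sI$.

We let a definition $\Phi$ be true in $\sA$ if $\sA$ is two-valued on its parameters and $\wf_\Phi(\sA)=\sA$, and false otherwise. On two-valued structures, this is the usual semantics of \foid. The \emph{refuting value} of a formula in a sequent is $\true$ if it stands on the left and $\false$ if it stands on the right. A structure \emph{refutes} a sequent if it gives every formula its refuting value. A sequent is \emph{valid} if no two-valued structure refutes it.

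\subsection{Oscillating Pairs}

Keep $\Phi$ and $\sA$ as above. For $X,Y\subseteq\At$, let $T(X,Y)$ be the set of all $A\in\At$ such that $\varphi_A$ holds when positive occurrences of defined predicates are read in $X$ and negative ones in $Y$. The operator $T$ is monotone in $X$ and antitone in $Y$. Let $\St(Y)$ be the least fixpoint of $T(\cdot,Y)$. The \emph{stable operator} $\St$ is antitone, and depends only on the domain and the values of the parameters. An \emph{oscillating pair} is a pair $(X,Y)$ with $X=\St(Y)$ and $Y=\St(X)$. Note that $(Y,X)$ is then an oscillating pair as well.

The next proposition is known \cite{VG93,DMT00,DV07,DT08}. Appendix~\ref{app:wf} includes a proof.

\begin{proposition}\label{prop:osc}
Let $\Wlo$ and $\Whi$ be the sets of atoms of $\At$ that are true, respectively not false, in $\wf_\Phi(\sI)$.
\begin{enumerate}
\item $(\Wlo,\Whi)$ is an oscillating pair, and $\Wlo\subseteq X\subseteq\Whi$ for every oscillating pair $(X,Y)$.
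\item $\Phi$ is total in $\sI$ iff $X=Y$ for every oscillating pair $(X,Y)$.
\item $\Phi$ is true in $\sI$ iff, for every oscillating pair $(X,Y)$, the set $X$ consists exactly of the atoms of $\At$ that are true in $\sI$.
\item Stratified definitions, and in particular monotone ones, are total.
\end{enumerate}
\end{proposition}

Oscillating pairs can be described inside \foid. Let $\bar P$ list $\defp\Phi$. Let $\bar L$ and $\bar U$ be tuples of predicates with the same arities as $\bar P$, all distinct and none a parameter of $\Phi$. We obtain $\Phi\cp{\bar L}{\bar U}$ from $\Phi$ by replacing $P_k$ with $L_k$ in heads and at positive occurrences in bodies, and with $U_k$ at negative occurrences. We identify two-valued interpretations of $\bar L$ and $\bar U$ with subsets of $\At$. The definition $\Phi\cp{\bar L}{\bar U}$ is monotone, and its stable operator over $\sI$ is constant with value $\St(\bar U^{\sI})$. By Proposition~\ref{prop:osc},
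\begin{equation}\label{eq:copy}
\wf_{\Phi\cp{\bar L}{\bar U}}(\sI)=\sI[\bar L:\St(\bar U^{\sI})].
\end{equation}
Hence $\sI$ satisfies both $\Phi\cp{\bar L}{\bar U}$ and $\Phi\cp{\bar U}{\bar L}$ iff $(\bar L^{\sI},\bar U^{\sI})$ is an oscillating pair of $\Phi$.

\section{An Infinitary Sequent Calculus for General Sequents}\label{sec:inf}

Figure~\ref{fig:rules} lists the rules of \scinf, which we now apply to arbitrary sequents. The formula introduced by a rule for a connective, a quantifier or a defined atom is \emph{active}. The formulae displayed in its place in a premise are \emph{auxiliary}. Since sequents consist of sets, the active formula may also belong to $\Gamma$ or $\Delta$, in which case it is \emph{retained} in the premises.

\begin{figure}[t]
\small
\begin{gather*}
\ir{}{\Gamma\vdash\Delta}{ax}\qquad
\ir{\Gamma\vdash\Delta}{\Gamma,\Gamma'\vdash\Delta,\Delta'}{wk}\qquad
\ir{\Gamma\vdash\Delta}{\Gamma[t/x]\vdash\Delta[t/x]}{subst}\qquad
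\ir{\Gamma\vdash\varphi,\Delta\quad\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\Delta}{cut}\\[2mm]
\ir{\Gamma\vdash\varphi,\Delta}{\Gamma,\lnot\varphi\vdash\Delta}{$\lnot$L}\qquad
\ir{\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\lnot\varphi,\Delta}{$\lnot$R}\qquad
\ir{\Gamma,\varphi\vdash\Delta\quad\Gamma,\psi\vdash\Delta}{\Gamma,\varphi\lor\psi\vdash\Delta}{$\lor$L}\qquad
\ir{\Gamma\vdash\varphi,\psi,\Delta}{\Gamma\vdash\varphi\lor\psi,\Delta}{$\lor$R}\\[2mm]
\ir{\Gamma,\varphi,\psi\vdash\Delta}{\Gamma,\varphi\land\psi\vdash\Delta}{$\land$L}\qquad
\ir{\Gamma\vdash\varphi,\Delta\quad\Gamma\vdash\psi,\Delta}{\Gamma\vdash\varphi\land\psi,\Delta}{$\land$R}\\[2mm]
\ir{\Gamma\vdash\varphi,\Delta\quad\Gamma,\psi\vdash\Delta}{\Gamma,\varphi\Rightarrow\psi\vdash\Delta}{$\Rightarrow$L}\qquad
\ir{\Gamma,\varphi\vdash\psi,\Delta}{\Gamma\vdash\varphi\Rightarrow\psi,\Delta}{$\Rightarrow$R}\\[2mm]
\ir{\Gamma,\varphi[t/x]\vdash\Delta}{\Gamma,\forall x:\varphi\vdash\Delta}{$\forall$L}\quad
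\ir{\Gamma\vdash\varphi[z/x],\Delta}{\Gamma\vdash\forall x:\varphi,\Delta}{$\forall$R}\quad
\ir{\Gamma,\varphi[z/x]\vdash\Delta}{\Gamma,\exists x:\varphi\vdash\Delta}{$\exists$L}\quad
\ir{\Gamma\vdash\varphi[t/x],\Delta}{\Gamma\vdash\exists x:\varphi,\Delta}{$\exists$R}\\[2mm]
\ir{\Gamma[s/x,t/y]\vdash\Delta[s/x,t/y]}{\Gamma[t/x,s/y],t=s\vdash\Delta[t/x,s/y]}{$=$L}\qquad
\ir{}{\Gamma\vdash t=t,\Delta}{$=$R}\\[2mm]
\ir{\bigl(\Phi,\Gamma,\bar v=\bar t[\bar z/\bar x],\varphi[\bar z/\bar x]\vdash\Delta\bigr)_{(\forall\bar x:P(\bar t)\leftarrow\varphi)\in\Phi}}{\Phi,\Gamma,P(\bar v)\vdash\Delta}{case}\qquad
\ir{\Phi,\Gamma\vdash\varphi[\bar s/\bar x],\Delta}{\Phi,\Gamma\vdash P(\bar t[\bar s/\bar x]),\Delta}{def R}
\end{gather*}
\caption{The rules taken from \cite{VdE26}. Rule (ax) requires $\Gamma\cap\Delta\neq\emptyset$, $\bot\in\Gamma$ or $\top\in\Delta$. The \emph{eigenvariables} $z$ and $\bar z$ are distinct and not free in the conclusion. In (case), $P\in\defp\Phi$, there is one premise per rule for $P$, and the equation between tuples is a list of equations. In (def R), $\forall\bar x:P(\bar t)\leftarrow\varphi$ is a rule of $\Phi$ and $\bar s$ is a tuple of terms.}
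\label{fig:rules}
\end{figure}

None of these rules analyzes a definition in the succedent. For that purpose, \gcinf has the \textbf{alternation rule}
\[
\ir{\Gamma,\ \Phi\cp{\bar L}{\bar U},\ \Phi\cp{\bar U}{\bar L}\ \vdash\ \bar P\equiv\bar L,\ \Delta}{\Gamma\vdash\Phi,\Delta}{alt}
\]
where $\bar P$ lists $\defp\Phi$, and the predicates $\bar L,\bar U$ do not occur in the conclusion. The rule mirrors Proposition~\ref{prop:osc}(3) and carries no totality assumption.

The trace condition needs more care. A trace in \cite{VdE26} follows a formula along a branch and progresses whenever (case) is applied to it. With several definitions present, one would at least require a trace to unfold only one of them. Even this is not enough.

\begin{example}\label{ex:unsound}
Let $\Phi_1\doteq\{P\leftarrow P\lor Q\}$ and $\Phi_2\doteq\{Q\leftarrow P\lor Q\}$. A structure in which $P$ and $Q$ are true satisfies both, so $\Phi_1,\Phi_2,P\lor Q\vdash{}$ is invalid. Consider the infinite tree obtained by repeating the following derivation at its leaves:
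\[
\begin{prooftree}
\hypo{\Phi_1,\Phi_2,P\lor Q\vdash}
\infer1[(case)]{\Phi_1,\Phi_2,P\lor Q,P\vdash}
\hypo{\Phi_1,\Phi_2,P\lor Q\vdash}
\infer1[(case)]{\Phi_1,\Phi_2,P\lor Q,Q\vdash}
\infer2[($\lor$L)]{\Phi_1,\Phi_2,P\lor Q\vdash}
\end{prooftree}
\]
Suppose that a branch turns left infinitely often. Follow $P\lor Q$ through $P$ at each left turn, and stay on the retained $P\lor Q$ at each right turn. This trace progresses infinitely often and unfolds only $\Phi_1$. Every other branch has a similar trace for $\Phi_2$.
\end{example}

The two definitions disagree about why $P\lor Q$ holds. For $\Phi_1$ the reason is its parameter $Q$, and for $\Phi_2$ it is $P$. A single case split cannot serve both, so we make each inference declare which definition it serves.

\begin{definition}
A \emph{\gcinf-pre-proof} of $\sS$ is a possibly infinite tree of sequents with root $\sS$, in which each node is the conclusion of a specified instance of \textup{(alt)} or of a rule of Figure~\ref{fig:rules}, and its children are the premises. Inferences have \emph{owners} as follows.
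\begin{itemize}
\item An instance of \textup{(case)} or \textup{(def R)} is owned by the definition that it unfolds.
\item An instance of a connective or quantifier rule with a first-order active formula may be assigned one owner, which is a definition belonging to the antecedent of its conclusion.
\item Other inferences have no owner.
\end{itemize}
\end{definition}

\begin{definition}\label{def:trace}
Let $(\Gamma_i\vdash\Delta_i)_i$ be a path in a pre-proof. A \emph{trace} along it is a sequence of pairs $(\Phi_i,\tau_i)$, where $\Phi_i\in\Gamma_i$ is a definition and $\tau_i\in\Gamma_i\cup\Delta_i$ is an \fo-formula, subject to the following conditions on the inference at each node $i$.
\begin{itemize}
\item For \textup{(subst)} with substitution $[t/x]$, we have $(\Phi_i,\tau_i)=(\Phi_{i+1},\tau_{i+1})[t/x]$.
\item For \textup{($=$L)} with equation $t=s$, there are $\Psi,\chi,x,y$ such that $(\Phi_i,\tau_i)=(\Psi,\chi)[t/x,s/y]$ and $(\Phi_{i+1},\tau_{i+1})=(\Psi,\chi)[s/x,t/y]$.
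\item For any other rule, $\Phi_{i+1}=\Phi_i$, and the trace stays or moves. It \emph{stays} if $\tau_{i+1}=\tau_i$. It \emph{moves} if $\Phi_i$ owns the inference, $\tau_i$ is active and $\tau_{i+1}$ is auxiliary.
\end{itemize}
A move at \textup{(case)} is a \emph{progression point}. A pre-proof is a \emph{\gcinf-proof} if every infinite branch has a tail that carries a trace with infinitely many progression points.
\end{definition}

\begin{remark}\label{rem:sc}
The \scinf-proofs of \cite{VdE26} are the \gcinf-proofs in which all sequents are simple or first-order, and in which the unique definition owns every inference that it can own. Here we read two details as the completeness proof of \cite{VdE26} does: (def R) may be instantiated with arbitrary terms, and a trace may stay on a retained active formula. Giving an owner to an unowned inference only adds traces. Hence any \gcinf-proof that consists of simple sequents yields an \scinf-proof with the same inferences.
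\end{remark}

\section{A Cyclic Sequent Calculus for General Sequents}\label{sec:cyc}

\begin{definition}
A \emph{\gccyc-pre-proof} is a finite rooted graph, labeled with sequents, rule instances and owners, whose unraveling is a \gcinf-pre-proof. It is a \emph{\gccyc-proof} if its unraveling is a \gcinf-proof.
\end{definition}

It is decidable whether a \gccyc-pre-proof is a proof, by the usual argument \cite{BS11}. A B\"uchi automaton reads a branch, guesses where a trace starts, and then stores the current pair $(\Phi,\tau)$, for which there are finitely many possibilities. It accepts if the trace progresses infinitely often. The trace condition thus becomes an inclusion between $\omega$-regular languages.

\begin{example}
Let $\Phi\doteq\{P\leftarrow P\land\lnot P\}$, which is not stratified. Its two copies are $\Psi\doteq\{L\leftarrow L\land\lnot U\}$ and $\Psi'\doteq\{U\leftarrow U\land\lnot L\}$. The following proof shows that $\Phi$ holds whenever $P$ is false. The two nodes marked $(*)$ are identified, $\Psi$ owns the instance of ($\land$L), and the trace is underlined.
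\[
\begin{prooftree}
\infer0[(ax)]{\Psi,\Psi',P\vdash L,P}
\infer1[($\Rightarrow$R)]{\Psi,\Psi'\vdash P\Rightarrow L,P}
\hypo{\Psi,\underline{L}\vdash\quad(*)}
\infer1[(wk)]{\Psi,\underline{L},\lnot U\vdash}
\infer1[($\land$L)]{\Psi,\underline{L\land\lnot U}\vdash}
\infer1[(case)]{\Psi,\underline{L}\vdash\quad(*)}
\infer1[(wk)]{\Psi,\Psi',L\vdash P}
\infer1[($\Rightarrow$R)]{\Psi,\Psi'\vdash L\Rightarrow P,P}
\infer2[($\land$R)]{\Psi,\Psi'\vdash P\equiv L,P}
\infer1[(alt)]{\vdash\Phi,P}
\end{prooftree}
\]
\end{example}

\section{Soundness}\label{sec:sound}

\begin{theorem}[Soundness]\label{thm:sound}
Every sequent provable in \gcinf or \gccyc is valid. If it has a proof without \textup{(cut)} and \textup{(alt)}, then no three-valued structure refutes it.
\end{theorem}

A structure that refutes the root guides us along an infinite branch. We measure a pair $(\Phi,\tau)$ by the earliest stage at which a well-founded induction of $\Phi$ decides $\tau$. At an inference with an owner, we choose the premise and the witnesses so that the owner's measure does not increase. Traces of the other definitions cannot move there, so the choice does not affect them. Appendix~\ref{app:sound} gives the proof.

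\section{Completeness}\label{sec:complete}

Some cuts are unavoidable, as the sequent $\{P\leftarrow\lnot P\}\vdash{}$ shows \cite{VdE26}. The next definition identifies predicates on which it is enough to cut.

\begin{definition}\label{def:cutset}
Let $\sS\doteq\Gamma\vdash\Delta$. A set $\Pi$ of predicates occurring in $\sS$ is a \emph{cut set} for $\sS$ if there are definitions $\Phi_1,\dots,\Phi_n\in\Gamma$, with $n\geq0$, such that:
\begin{enumerate}
\item apart from these $n$ members of $\Gamma$, every left occurrence of a definition in $\sS$ defines only predicates in $\Pi$;
\item each $\Phi_k\setminus\Pi$ is total;
\item for $j<k$, no predicate in $\defp{\Phi_k}\setminus\Pi$ occurs in $\Phi_j$.
\end{enumerate}
\end{definition}

Every sequent has a cut set: take $n=0$ and all predicates defined by left occurrences. The empty set is a cut set if there are no left occurrences. It is also a cut set if the left occurrences are total definitions in $\Gamma$ that can be ordered as in condition~3.

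\begin{theorem}[Completeness]\label{thm:complete}
Let $\Gamma\vdash\Delta$ be any \foid-sequent and $\Pi$ a cut set for it. The following are equivalent:
\begin{enumerate}
\item $\Gamma\vdash\Delta$ is valid.
\item $\EM(\Pi),\Gamma\vdash\Delta$ has a cut-free \gcinf-proof.
\item $\Gamma\vdash\Delta$ has a \gcinf-proof whose only cuts are $|\Pi|$ consecutive cuts at the root, on the formulae of $\EM(\Pi)$.
\item $\Gamma\vdash\Delta$ has a \gcinf-proof.
\end{enumerate}
\end{theorem}

The substantial implication is from (1) to (2). Its proof, in Appendix~\ref{app:complete}, has four steps.
\begin{itemize}
\item We build a cut-free search tree, in which each first-order formula is decomposed on behalf of every possible owner. If the tree is not a proof, some branch violates the trace condition.
\item This branch determines a three-valued structure $\sA_\omega$. Without cuts, we cannot expect it to be two-valued.
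\item For each definition on the left of the branch, the lack of infinitely progressing traces yields an ordinal ranking of formulae. The ranking shows that the well-founded model of this definition agrees with all decisions of $\sA_\omega$, \emph{however} the unknown parameter atoms are decided.
\item This freedom lets us complete $\sA_\omega$ to one two-valued model of all these definitions. For the copies introduced by (alt), we use the Knaster--Tarski theorem.
\end{itemize}

A sequent is \emph{propositional} if it contains no terms and no quantifiers. For such sequents the search tree can be folded into a finite graph (Appendix~\ref{app:prop}).

\begin{theorem}\label{thm:prop}
Every valid propositional \foid-sequent has a \gccyc-proof.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:complete} also gives a complete proof method for the stable semantics, under which $\Phi$ holds in $\sI$ iff $\bar P^{\sI}=\St(\bar P^{\sI})$. Choose a fresh copy $P'$ of each predicate $P$ of a sequent, replace every definition $\Phi$ by $\Phi\cp{\bar P}{\bar P'}$, and add the formulae $P\equiv P'$ to the antecedent. By \eqref{eq:copy}, the result is valid iff the original sequent is valid under the stable semantics.
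\end{remark}

\section{Cut-Elimination}\label{sec:cut}

We now return to simple sequents and to the calculus \scinf itself. Its cut-free fragment has an exact semantics. In the terminology of \cite{CERR12}, it is strict-tolerant consequence over well-founded models.

\begin{theorem}[Cut-Free Provability]\label{thm:cutfree}
For a simple sequent $\Phi,\Gamma\vdash\Delta$, the following are equivalent:
\begin{enumerate}
\item It has a cut-free \scinf-proof.
\item It has a cut-free \gcinf-proof.
\item There is no $\sI$ such that all of $\Gamma$ is true and all of $\Delta$ is false in $\wf_\Phi(\sI)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:cutfree}. Condition (3) differs from validity only in that $\wf_\Phi(\sI)$ need not be two-valued. This answers the cut-elimination question of \cite{VdE26}.

\begin{theorem}[Cut-Elimination]\label{thm:elim}
Let $\Phi,\Gamma\vdash\Delta$ be a simple sequent in which $\Phi$ is total, for instance stratified. If it is valid, and in particular if it is provable in \scinf, then it has a cut-free \scinf-proof. It even suffices that $\Phi$ is total in every two-valued model of those formulae of $\Gamma$ that contain no defined predicate.
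\end{theorem}

\begin{proof}
Suppose that $\wf_\Phi(\sI)$ makes $\Gamma$ true and $\Delta$ false. As $\sI$ agrees with it outside $\defp\Phi$, the formulae of $\Gamma$ without defined predicates hold in $\sI$. So $\wf_\Phi(\sI)$ is two-valued and refutes the sequent, contrary to validity. Now apply Theorem~\ref{thm:cutfree}.
\end{proof}

In \cite{VdE26}, a simple sequent is called \emph{EC-provable} if it has an \scinf-proof whose cut formulae all have the form $\forall\bar y:Q(\bar y)\lor\lnot Q(\bar y)$, with $Q$ occurring negatively in a body of $\Phi$. Valid sequents are shown there to be EC-provable when $\Phi$ is stratified. This hypothesis can be dropped.

\begin{theorem}[Cut-Restriction]\label{thm:restrict}
Let $\Phi,\Gamma\vdash\Delta$ be a valid simple sequent, and let $\Pi\subseteq\defp\Phi$ be such that $\Phi\setminus\Pi$ is total. Then the sequent has an \scinf-proof whose only cuts are $|\Pi|$ cuts at the root, on the formulae of $\EM(\Pi)$. In particular, every valid simple sequent is EC-provable.
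\end{theorem}

\begin{proof}
The set $\Pi$ is a cut set, with $n=1$. By Theorems~\ref{thm:complete} and~\ref{thm:cutfree}, $\Phi,\EM(\Pi),\Gamma\vdash\Delta$ has a cut-free \scinf-proof. Each member of $\EM(\Pi)$ has a finite cut-free proof, so it can be removed by one cut. For the last claim, let $\Pi$ consist of the defined predicates that occur negatively in a body. Then $\Phi\setminus\Pi$ is monotone, hence total.
\end{proof}

\section{Totality}\label{sec:total}

With auxiliary predicates, totality becomes the validity of a sequent, so no extension of the logic is needed to prove it. Given $\Phi$, choose four tuples $\bar L,\bar U,\bar L',\bar U'$ of fresh predicates and put
\[
\Phi^\circ=\Phi\cp{\bar L}{\bar U'}\cup\Phi\cp{\bar U}{\bar L'}.
\]
This definition is monotone. Call two definitions \emph{independent} if no defined predicate of either occurs in the other. The stable operator of their union then acts componentwise. By Proposition~\ref{prop:osc}(1), the well-founded model of the union is also computed componentwise. In particular, \eqref{eq:copy} gives
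\begin{equation}\label{eq:circ}
\wf_{\Phi^\circ}(\sI)=\sI[\bar L:\St(\bar U'^{\,\sI}),\ \bar U:\St(\bar L'^{\,\sI})].
\end{equation}

\begin{theorem}[Provability of Totality]\label{thm:total}
Let $\Gamma$ be a finite set of \foid-formulae without the fresh predicates. Then $\Phi$ is total in every two-valued model of $\Gamma$ iff
\[
\Gamma,\ \Phi\cp{\bar L}{\bar U},\ \Phi\cp{\bar U}{\bar L}\ \vdash\ \bar L\equiv\bar U
\]
is provable in \gcinf. If $\Gamma$ is first-order, this is also equivalent to the existence of a cut-free \scinf-proof of
\[
\Phi^\circ,\ \Gamma,\ \bar L\equiv\bar L',\ \bar U\equiv\bar U'\ \vdash\ \bar L\equiv\bar U.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:copy} and \eqref{eq:circ}, either sequent is valid iff, in every model of $\Gamma$, every oscillating pair of $\Phi$ has equal components. By Proposition~\ref{prop:osc}(2), this is the stated totality. Apply Theorems~\ref{thm:sound} and~\ref{thm:complete} to the first sequent, and Theorems~\ref{thm:sound} and~\ref{thm:elim} to the second.
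\end{proof}

\begin{example}
We give a cyclic proof that the definition $\Phi_W$ from the introduction is total for games without infinite plays. Abbreviate $\mathit{Move}$ to $M$. Such games are described by $\forall x:A(x)$ together with $\Phi_A\doteq\{\forall x:A(x)\leftarrow\forall y:M(x,y)\Rightarrow A(y)\}$. Let $\Theta$ consist of $\Phi_A$, $\Phi_W\cp LU$ and $\Phi_W\cp UL$. In the following cycle, the rules at each bar are listed from the bottom up, and premises closed by (ax) are omitted.
\[\small
\begin{prooftree}
\hypo{\Theta,\underline{A(x)},L(x)\vdash U(x)\quad(*)}
\infer1[(subst)]{\Theta,\underline{A(y)},L(y)\vdash U(y)}
\infer1[(case), ($=$L), ($\forall$L), ($\Rightarrow$L), (wk)]{\Theta,\underline{A(x)},M(x,y),L(y)\vdash U(y)}
\infer1[(def R), ($\exists$R), ($\land$R), ($\lnot$R)]{\Theta,\underline{A(x)},M(x,y)\vdash U(y),U(x)}
\infer1[(case), ($=$L), ($\exists$L), ($\land$L), ($\lnot$L)]{\Theta,\underline{A(x)},L(x)\vdash U(x)\quad(*)}
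\end{prooftree}
\]
Let $\Phi_A$ own the instances of ($\forall$L) and ($\Rightarrow$L). Then the underlined trace progresses once per round. Exchanging $L$ and $U$ proves the converse inclusion. The two proofs combine into a cut-free \gccyc-proof of $\Theta,\forall x:A(x)\vdash L\equiv U$.
\end{example}

The same construction gives a converse to Theorem~\ref{thm:elim}.

\begin{theorem}\label{thm:sharp}
A definition $\Phi$ is total iff, for every monotone definition $\Psi$ independent of $\Phi$, every simple sequent $\Phi\cup\Psi,\Gamma\vdash\Delta$ that is provable in \scinf is provable there without cut.
\end{theorem}

\begin{proof}
If $\Phi$ is total, then so is $\Phi\cup\Psi$, and Theorem~\ref{thm:elim} applies. For the converse, take $\Psi=\Phi^\circ$ and consider
\[
\Phi\cup\Phi^\circ,\ \bar L\equiv\bar L',\ \bar U\equiv\bar U'\ \vdash\ \bar L\equiv\bar U.
\]
A two-valued model of the antecedent satisfies $\Phi$ and interprets $(\bar L,\bar U)$ as an oscillating pair. By Proposition~\ref{prop:osc}(2) the sequent is valid, and by Theorem~\ref{thm:restrict} it is provable. Suppose that $\Phi$ is not total in $\sI$, so that $\Wlo\neq\Whi$. We may assume that $\sI$ interprets $\bar L'$ as $\Wlo$ and $\bar U'$ as $\Whi$. By \eqref{eq:circ} and independence, $\wf_{\Phi\cup\Phi^\circ}(\sI)$ interprets $\bar L$ as $\Wlo$ and $\bar U$ as $\Whi$. It therefore refutes the sequent, and Theorem~\ref{thm:cutfree} rules out a cut-free proof.
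\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that infinite descent is a complete proof principle for the whole of \foid. Two additions to \scinf suffice: owners, which keep the descent arguments of different definitions apart, and a rule that proves a definition from its oscillating pairs. We have also determined what cut contributes to \scinf. It supplies exactly the assumption that the well-founded model is two-valued.

Some questions remain open.
\begin{itemize}
\item Our cut-elimination proof is semantic. A procedure that transforms a proof with cuts, perhaps guided by a proof of totality, would be of interest.
\item Theorem~\ref{thm:cutfree} concerns simple sequents. For general sequents, we give only a sufficient condition for cut-free provability.
\item Validity in \foid is not recursively enumerable, so \gccyc cannot be complete. One may ask which first-order fragments admit an analogue of Theorem~\ref{thm:prop}.
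\end{itemize}

\appendix

\section{Well-Founded Semantics}\label{app:wf}

Consider a structure that is two-valued on the parameters of $\Phi$. Let $X$ and $Y$ be its sets of true and of non-false atoms in $\At$. Induction on formulae gives
\begin{equation}\label{eq:kleene}
\varphi_A\text{ is true iff }A\in T(X,Y),\qquad \varphi_A\text{ is not false iff }A\in T(Y,X).
\end{equation}
We repeatedly use that $\St(Y)$ is contained in every set $X$ with $T(X,Y)\subseteq X$.

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
(1) Take a terminal well-founded induction, with true atoms $X_\alpha$ and non-false atoms $Y_\alpha$ at stage $\alpha$. We first show that $X_\alpha\subseteq X\subseteq Y_\alpha$ for all oscillating pairs $(X,Y)$, by induction on $\alpha$. The initial and limit cases are clear. At a successor, the hypothesis applies to both $X$ and $Y$. If $Z$ is made true, then $Z\subseteq T(X_\alpha,Y_\alpha)\subseteq T(X,Y)=X$. If $Z$ is made false, then $Z$ is disjoint from $T(Y_\alpha\setminus Z,X_\alpha)$. Hence
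\[
T(X\setminus Z,Y)\subseteq T(X,Y)\cap T(Y_\alpha\setminus Z,X_\alpha)\subseteq X\setminus Z,
\]
so $X=\St(Y)$ is disjoint from $Z$. This proves the bounds.

Let $X^*$ be the least fixpoint of the monotone map $\St\circ\St$, and let $Y^*=\St(X^*)$. Then $(X^*,Y^*)$ is an oscillating pair. An atom whose body is true in the well-founded model is not false, by (W3), and not unknown, by terminality. Thus $T(\Wlo,\Whi)\subseteq\Wlo$, and so $\St(\Whi)\subseteq\Wlo$. Property (W3) also gives $T(\Whi,\Wlo)\subseteq\Whi$, and so $\St(\Wlo)\subseteq\Whi$.

By the bounds, $\Wlo\subseteq X^*=\St(Y^*)\subseteq\St(\Wlo)$. Hence $Z=\Whi\setminus\St(\Wlo)$ consists of unknown atoms. If it were non-empty, making it false would be a legal step by \eqref{eq:kleene}. So $\Whi=\St(\Wlo)$. It follows that $\St(\St(\Wlo))\subseteq\Wlo$, whence $X^*\subseteq\Wlo$. Therefore $(\Wlo,\Whi)=(X^*,Y^*)$.

(2) and (3) follow from (1), since $(\Whi,\Wlo)$ is an oscillating pair too.

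(4) Let $(X,Y)$ be an oscillating pair whose components agree below level $k$. Up to level $k$, the set $\St(Y)$ is determined by the rules for those levels and by the part of $Y$ below level $k$. So $\St(Y)=X$ and $\St(X)=Y$ agree up to level $k$. By induction, $X=Y$.
\end{proof}

\begin{lemma}\label{lem:restrict}
If $\Phi\setminus\Pi$ is total and $\wf_\Phi(\sI)$ is two-valued on $\Pi$, then $\wf_\Phi(\sI)$ is two-valued.
\end{lemma}

\begin{proof}
Let $\At'$ consist of the atoms in $\At$ whose predicate is not in $\Pi$, and write $X'=X\cap\At'$. By assumption, $K=\Wlo\setminus\At'=\Whi\setminus\At'$. Let $T'$ and $\St'$ be the operators of $\Phi\setminus\Pi$ over the structure obtained from $\sI$ by interpreting $\defp\Phi\cap\Pi$ according to $K$.

Let $(X,Y)$ be $(\Wlo,\Whi)$ or $(\Whi,\Wlo)$. For all $Z\subseteq\At'$ we have $T'(Z,Y')=T(K\cup Z,Y)\cap\At'$. So $X'$ is a fixpoint of $T'(\cdot,Y')$, and $Z=\St'(Y')$ is contained in $X'$. The set $T(K\cup Z,Y)$ is contained in $T(X,Y)=X$ and meets $\At'$ in $Z$. It is therefore contained in $K\cup Z$. This gives $X\subseteq K\cup Z$, so $X'=\St'(Y')$.

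Thus $(\Wlo',\Whi')$ is an oscillating pair of $\Phi\setminus\Pi$. By totality, $\Wlo'=\Whi'$.
\end{proof}

\section{Soundness Proof}\label{app:sound}

Let $\Phi$ be true in $\sA$, and let $\tau$ be an \fo-formula that is true or false in $\sA$. The \emph{rank} $\rk(\Phi,\tau,\sA)$ is the least $\alpha$ such that $\tau$ is true or false at stage $\alpha$ of some well-founded induction of $\Phi$ over $\sA$. It exists because $\wf_\Phi(\sA)=\sA$. By (W1), the value of $\tau$ at that stage is its value in $\sA$.

Truth values and ranks do not depend on the interpretation of symbols that do not occur freely in the expressions concerned. Moreover, the well-founded inductions of $\Phi[t/x]$ over $\sA$ correspond stage by stage to those of $\Phi$ over $\sA[x:t^{\sA}]$, because the bodies take the same values. So the substitution lemma holds for \foid-formulae, and
\begin{equation}\label{eq:subst}
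\rk(\Phi[t/x],\tau[t/x],\sA)=\rk(\Phi,\tau,\sA[x:t^{\sA}]).
\end{equation}
The same holds for simultaneous substitutions.

\begin{lemma}\label{lem:local}
Let $\sA$ refute the conclusion of an inference. If the rule is \textup{(cut)} or \textup{(alt)}, assume that $\sA$ is two-valued. Then some premise is refuted by a structure $\sA'$, which is two-valued if $\sA$ is, such that
\[
\rk(\Phi',\tau',\sA')\leq\rk(\Phi,\tau,\sA)
\]
for every trace step from $(\Phi,\tau)$ in the conclusion to $(\Phi',\tau')$ in this premise. The inequality is strict at progression points.
\end{lemma}

\begin{proof}
The rule is not (ax) or ($=$R), as their conclusions cannot be refuted.

\textbf{Case} (subst). Take $\sA'=\sA[x:t^{\sA}]$ and use \eqref{eq:subst}.

\textbf{Case} ($=$L). Take $\sA'=\sA$. Since $t^{\sA}=s^{\sA}$, the premise is refuted, and the ranks are equal by \eqref{eq:subst}.

In all remaining cases, $\sA'$ will differ from $\sA$ only on symbols that are not free in the conclusion. So formulae inherited from the conclusion keep their values, and traces that stay keep their ranks. Only the new formulae and the moves need attention.

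\textbf{Cases} (wk) and (cut). Take $\sA'=\sA$. For (cut), the cut formula is true or false in $\sA$, which selects a premise.

\textbf{Case} (alt). The definition introduced by the rule is false in $\sA$. By Proposition~\ref{prop:osc}(3), it has an oscillating pair $(X,Y)$ with $X\neq\bar P^{\sA}$. By \eqref{eq:copy}, $\sA'=\sA[\bar L:X,\bar U:Y]$ refutes the premise. There are no moves.

\textbf{Case} of a connective or quantifier rule. Let $\tau$ be active, and let $\bar z$ be the possibly empty tuple of eigenvariables. The Kleene tables give the following fact: if $\tau$ has its refuting value in a structure $\sB$, then for some premise and some $\bar a$, all auxiliary formulae of that premise have their refuting values in $\sB[\bar z:\bar a]$.

If there is no owner, apply this to $\sB=\sA$ and take $\sA'=\sA[\bar z:\bar a]$. Otherwise, let $\Phi$ be the owner and $\alpha=\rk(\Phi,\tau,\sA)$. Apply the fact to stage $\alpha$ of an induction that attains this rank, and again take $\sA'=\sA[\bar z:\bar a]$. Then $\sB[\bar z:\bar a]$ is stage $\alpha$ of an induction of $\Phi$ over $\sA'$. The auxiliary formulae are first-order, so by (W1) they have their refuting values in $\sA'$. Their ranks with respect to $\Phi$ are at most $\alpha$. This covers all moves, since only traces of the owner can move.

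\textbf{Case} (def R). Take $\sA'=\sA$. By (W3), the auxiliary formula is false at every stage at which the active atom is false. So it is false in $\sA$, and its rank with respect to the owner is no larger.

\textbf{Case} (case). Let $\Phi$ be the owner, and let $(\sA_\delta)_\delta$ attain $\alpha=\rk(\Phi,P(\bar v),\sA)$. By (W2), there are $\gamma<\alpha$, a rule for $P$ and a tuple $\bar a$ such that all auxiliary formulae of the corresponding premise are true in $\sA_\gamma[\bar z:\bar a]$. Choose this premise and $\sA'=\sA[\bar z:\bar a]$. The auxiliary formulae are true in $\sA'$ and have rank at most $\gamma<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
By unraveling, it suffices to treat \gcinf. Suppose that the root of a proof is refuted by $\sA$, where either $\sA$ is two-valued or the proof avoids (cut) and (alt). Iterating Lemma~\ref{lem:local} produces an infinite branch with a refuting structure at every node. Some tail of it carries an infinitely progressing trace. The ranks along this trace never increase and decrease infinitely often, which is impossible for ordinals.
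\end{proof}

\section{Completeness Proof}\label{app:complete}

\subsection{The Search Tree}

Fix a sequent $\sS_0$. A formula is \emph{compound} if it is neither an atom nor a definition. We use five kinds of \emph{task}. Each prescribes an inference with a given conclusion $\Gamma\vdash\Delta$, if its condition is met. All formulae of the conclusion are retained.
\begin{enumerate}
\item \emph{Decompose $\chi$ for $o$.} Here $\chi$ is compound, and $o$ is either ``none'' or, for first-order $\chi$, a definition. If $\chi$ starts with a quantifier, the task also specifies a term $t$. The condition is that $\chi\in\Gamma\cup\Delta$, and that $o\in\Gamma$ if $o$ is a definition. Apply the rule for $\chi$ on its side, with owner $o$. Use $t$ in ($\forall$L) and ($\exists$R), and a fresh eigenvariable in ($\exists$L) and ($\forall$R).
\item \emph{Rewrite $B$ to $C$ by $t=s$.} Here $B$ is an atom, and $C$ results from replacing one occurrence of $t$ by $s$, or of $s$ by $t$. If $(t=s)\in\Gamma$ and $B\in\Gamma\cup\Delta$, add $C$ on the side of $B$.
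\item \emph{Split $P(\bar v)$ by $\Phi$}, where $P\in\defp\Phi$. If $\Phi,P(\bar v)\in\Gamma$, apply (case).
\item \emph{Unfold a rule $\forall\bar x:P(\bar t)\leftarrow\varphi$ of $\Phi$ at $\bar s$.} If $\Phi\in\Gamma$ and $P(\bar t[\bar s/\bar x])\in\Delta$, apply (def R).
\item \emph{Alternate $\Phi$.} If $\Phi\in\Delta$, and (alt) has not been applied to $\Phi$ between the root and the current node, apply (alt).
\end{enumerate}
Rewriting is an instance of ($=$L). Indeed, take fresh $x,y$, and let $E$ be $B$ with the chosen occurrence replaced by $x$ if it is one of $t$, and by $y$ otherwise. Then $B=E[t/x,s/y]$ and $C=E[s/x,t/y]$, while the two substitutions fix every formula of $\Gamma\vdash\Delta$. For each definition $\Phi\in\Gamma$, a trace can thus pass from $(\Phi,B)$ to $(\Phi,C)$, and any pair can remain unchanged.

There are countably many tasks. Fix a \emph{schedule} $(\xi_i)_{i\in\mathbb N}$ that lists each of them infinitely often. The \emph{search tree} of $\sS_0$ is built upward from $\sS_0$. A node at depth $i$ is closed by (ax) or ($=$R) if possible. Otherwise we perform $\xi_i$ if its condition is met, and repeat the sequent by (wk) if not. The result is a cut-free pre-proof.

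\subsection{The Structure Determined by a Failed Branch}

Suppose that the search tree is not a proof. Fix an infinite branch $(\Gamma_i\vdash\Delta_i)_i$ no tail of which carries an infinitely progressing trace. Both sides grow along the branch. Let $\Gamma_\omega=\bigcup_i\Gamma_i$ and $\Delta_\omega=\bigcup_i\Delta_i$. We call their members the \emph{limit formulae}. As no node of the branch is closed, the two sets are disjoint. So every limit formula has a unique refuting value.

Let $\sim$ be the least congruence on terms such that $t\sim s$ whenever $(t=s)\in\Gamma_\omega$. Two terms are congruent iff they are connected by finitely many single replacements along such equations, in either direction. By the rewriting tasks, each of $\Gamma_\omega$ and $\Delta_\omega$ is closed under replacing the arguments of an atom by congruent terms.

Let $\sA_\omega$ have the classes $[t]$ as its domain, with $f^{\sA_\omega}([\bar t])=[f(\bar t)]$. Thus each term $t$ denotes $[t]$. Let $P([\bar t])$ be true if $P(\bar t)\in\Gamma_\omega$, false if $P(\bar t)\in\Delta_\omega$, and unknown otherwise. This is well defined by closure and disjointness.

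A \emph{support} of a compound limit formula $\chi$ is a set of limit formulae of the following form, each on the side prescribed by the rule for $\chi$:
\begin{itemize}
\item for a connective, the auxiliary formulae of one premise of that rule;
\item for $\exists x:\psi$ on the left or $\forall x:\psi$ on the right, one instance $\psi[t/x]$;
\item for $\forall x:\psi$ on the left or $\exists x:\psi$ on the right, all instances $\psi[t/x]$.
\end{itemize}
By the decomposition tasks, every compound limit formula has a support. Consider any structure with the domain and functions of $\sA_\omega$. Since all its elements are denoted by terms, $\chi$ has its refuting value there whenever all members of a support do. Members of a support have fewer connectives and quantifiers than $\chi$, so we can argue by induction along supports.

\begin{lemma}\label{lem:fo}
Every first-order limit formula has its refuting value in $\sA_\omega$.
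\end{lemma}

\begin{proof}
It suffices to check atoms. For $P(\bar t)$, and for equations on the left, the claim holds by construction. If $(t=s)\in\Delta_\omega$ and $t\sim s$, then $(s=s)\in\Delta_\omega$, and ($=$R) would close the branch. Likewise, (ax) excludes $\bot\in\Gamma_\omega$ and $\top\in\Delta_\omega$.
\end{proof}

\begin{lemma}\label{lem:height}
For each definition $\Phi\in\Gamma_\omega$, there is a map $h$ from first-order limit formulae to ordinals with the following properties, where $P$ ranges over $\defp\Phi$.
\begin{enumerate}
\item Every compound first-order limit formula $\chi$ has a support on which $h$ is at most $h(\chi)$.
\item If $P(\bar v)\in\Gamma_\omega$, then for some rule $\forall\bar x:P(\bar t)\leftarrow\varphi$ of $\Phi$ and some $\bar s$ with $\bar v\sim\bar t[\bar s/\bar x]$, we have $\varphi[\bar s/\bar x]\in\Gamma_\omega$ and $h(\varphi[\bar s/\bar x])<h(P(\bar v))$.
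\item If $P(\bar v)\in\Delta_\omega$, then for every such rule and every $\bar s$ with $\bar v\sim\bar t[\bar s/\bar x]$, we have $\varphi[\bar s/\bar x]\in\Delta_\omega$ and $h(\varphi[\bar s/\bar x])\leq h(P(\bar v))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(i,\tau)$ such that $\Phi\in\Gamma_i$ and $\tau\in\Gamma_i\cup\Delta_i$ is first-order. In this proof, all traces have constant first component $\Phi$. Write $(i,\tau)\succ(j,\tau')$ if a finite trace along the branch leads from $\tau$ at node $i$ to $\tau'$ at node $j$ and contains a progression point. An infinite $\succ$-chain would concatenate to an infinitely progressing trace. So $\succ$ is well-founded, and we can define
\[
h(i,\tau)=\sup\{\,h(j,\tau')+1\mid(i,\tau)\succ(j,\tau')\,\}.
\]
Suppose that a trace step leads from $(i,\tau)$ to $(i+1,\tau')$. Prefixing this step to traces shows that $h(i+1,\tau')\leq h(i,\tau)$. The inequality is strict if the step progresses. In the search tree, a trace can always remain on its formula. Hence $h(i,\tau)$ is non-increasing in $i$ and eventually constant. Let $h(\tau)$ be its final, least value.

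Each task is scheduled at some $i$ so large that $h(i,\tau)=h(\tau)$ and any given finite set of limit formulae is present. If the resulting inference allows a trace step from $\tau$ to $\tau'$, then
\[
h(\tau')\leq h(i+1,\tau')\leq h(i,\tau)=h(\tau),
\]
and the middle inequality is strict at a progression point.

For (1), apply this to the task that decomposes $\chi$ for the owner $\Phi$. For ($\forall$L) and ($\exists$R), do so once for each term. For (2), apply it to the task that splits $P(\bar v)$ by $\Phi$. Take for $\bar s$ the eigenvariables of the premise on the branch; its equations give $\bar v\sim\bar t[\bar s/\bar x]$. For (3), apply it to a finite chain of rewriting tasks from $P(\bar v)$ to $P(\bar t[\bar s/\bar x])$, and then to the task that unfolds the rule at $\bar s$.
\end{proof}

The next lemma is the core of the argument. It makes no totality assumption.

\begin{lemma}\label{lem:key}
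If $\Phi\in\Gamma_\omega$ is a definition and $\sI\geqp\sA_\omega$ is two-valued, then $\wf_\Phi(\sI)\geqp\sA_\omega$.
\end{lemma}

\begin{proof}
Take $h$ from Lemma~\ref{lem:height}, and let $\At$, $T$, $\St$, $\Wlo$ and $\Whi$ refer to $\Phi$ over $\sI$. For each ordinal $\alpha$, put
\begin{align*}
K_\alpha&=\{\,P([\bar v])\in\At\mid P(\bar v)\in\Gamma_\omega,\ h(P(\bar v))\leq\alpha\,\},\\
Z_\alpha&=\{\,P([\bar v])\in\At\mid P(\bar v)\in\Delta_\omega,\ h(P(\bar v))\leq\alpha\,\}.
\end{align*}
Membership requires only one representative $\bar v$ with the stated property. The two sets are disjoint. Let $\sB_\alpha$ agree with $\sI$ outside $\defp\Phi$, make $K_\alpha$ true and $Z_\alpha$ false, and leave the rest of $\At$ unknown.

Every first-order limit formula $\chi$ with $h(\chi)\leq\alpha$ has its refuting value in $\sB_\alpha$. For defined atoms this holds by construction. For other atoms it follows from Lemma~\ref{lem:fo} and $\sI\geqp\sA_\omega$. For compound formulae it follows by induction, using Lemma~\ref{lem:height}(1).

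We prove by induction on $\alpha$ that $K_\alpha\subseteq\Wlo$ and $Z_\alpha\cap\Whi=\emptyset$, that is, $\sB_\alpha\leqp\wf_\Phi(\sI)$.

Let $A\in K_\alpha$. By Lemma~\ref{lem:height}(2), $\varphi_A$ is true in $\sB_\gamma$ for some $\gamma<\alpha$. By the induction hypothesis, it is true in $\wf_\Phi(\sI)$. So $A\in T(\Wlo,\Whi)=\Wlo$.

Let $A\in Z_\alpha$. Every domain element is denoted by a term, so Lemma~\ref{lem:height}(3) shows that $\varphi_A$ is false in $\sB_\alpha$. By \eqref{eq:kleene}, $Z_\alpha$ is therefore disjoint from $T(\At\setminus Z_\alpha,K_\alpha)$. Using the inclusion $K_\alpha\subseteq\Wlo$ just proved, we get
\[
T(\Whi\setminus Z_\alpha,\Wlo)\subseteq T(\Whi,\Wlo)\cap T(\At\setminus Z_\alpha,K_\alpha)\subseteq\Whi\setminus Z_\alpha.
\]
Hence $\Whi=\St(\Wlo)$ is disjoint from $Z_\alpha$. This completes the induction.

Every atom of $\At$ that is true or false in $\sA_\omega$ lies in some $K_\alpha$ or $Z_\alpha$, respectively. Outside $\defp\Phi$, the structure $\wf_\Phi(\sI)$ agrees with $\sI$. The lemma follows.
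\end{proof}

\subsection{Completing the Structure}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Each member of $\EM(\Pi)$ is provable in any context by ($\forall$R), ($\lor$R), ($\lnot$R) and (ax). Adding finitely many inferences below a proof preserves the trace condition. So (2) implies (3). Clearly (3) implies (4), and (4) implies (1) by Theorem~\ref{thm:sound}.

To show that (1) implies (2), let $\sS_0$ be $\EM(\Pi),\Gamma\vdash\Delta$, and suppose that its search tree is not a proof. Take a branch and $\sA_\omega$ as above. We construct a two-valued structure that refutes $\sS_0$, and hence $\Gamma\vdash\Delta$. By Lemma~\ref{lem:fo}, $\EM(\Pi)$ is true in $\sA_\omega$. So $\sA_\omega$ is two-valued on $\Pi$, and all structures above it agree on $\Pi$.

Let $\Phi_1,\dots,\Phi_n$ be as in Definition~\ref{def:cutset}. Decomposition preserves whether an occurrence is a left occurrence, and changes definitions only by substituting terms. Tasks of kinds 2--4 add only \fo-formulae. Consequently, every definition in $\Delta_\omega$ is a substitution instance of a definition occurring in $\sS_0$, and every definition in $\Gamma_\omega$ is
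\begin{description}
\item[(a)] one of $\Phi_1,\dots,\Phi_n$; or
\item[(b)] a substitution instance of another left occurrence in $\sS_0$, which defines only predicates in $\Pi$; or
\item[(c)] one of the two copies added by an instance of (alt) on the branch.
\end{description}
We satisfy these three kinds in turn.

\textbf{Kind (a).} Choose any two-valued $\sI_0\geqp\sA_\omega$, and put $\sI_k=\wf_{\Phi_k}(\sI_{k-1})$ for $k=1,\dots,n$. Inductively, $\sI_k\geqp\sA_\omega$ by Lemma~\ref{lem:key}. So $\sI_k$ is two-valued on $\Pi$, and by Lemma~\ref{lem:restrict} it is two-valued. It satisfies $\Phi_k$. It differs from $\sI_{k-1}$ only on $\defp{\Phi_k}\setminus\Pi$, and these predicates do not occur in $\Phi_1,\dots,\Phi_{k-1}$. Hence $\sI_n$ satisfies all of $\Phi_1,\dots,\Phi_n$.

\textbf{Kind (b).} Let $\Psi$ be of this kind. By Lemma~\ref{lem:key}, $\wf_\Psi(\sI_n)\geqp\sA_\omega$. So it agrees with $\sI_n$ on $\Pi\supseteq\defp\Psi$, and therefore everywhere. Thus $\sI_n$ satisfies $\Psi$.

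\textbf{Kind (c).} Consider an instance of (alt) on the branch, applied to $\Psi$ with fresh predicates $\bar L,\bar U$. Let $\At$ and $\St$ refer to $\Psi$ over $\sI_n$, and put
\[
\mathcal L=\{X\subseteq\At\mid\sI_n[\bar L:X]\geqp\sA_\omega\},\qquad
\mathcal U=\{Y\subseteq\At\mid\sI_n[\bar U:Y]\geqp\sA_\omega\}.
\]
Both are non-empty intervals in the powerset of $\At$, and hence complete lattices. For $Y\in\mathcal U$, apply Lemma~\ref{lem:key} to $\Psi\cp{\bar L}{\bar U}$ and $\sI_n[\bar U:Y]$. By \eqref{eq:copy}, this gives $\St(Y)\in\mathcal L$. Symmetrically, $\St$ maps $\mathcal L$ into $\mathcal U$. So $\St\circ\St$ is a monotone map on $\mathcal L$. By the Knaster--Tarski theorem, it has a fixpoint $X\in\mathcal L$. With $Y=\St(X)\in\mathcal U$, we obtain an oscillating pair $(X,Y)$.

Since sequents grow along the branch, different instances of (alt) use disjoint sets of fresh predicates, none of which occurs in $\sS_0$. Let $\sI$ arise from $\sI_n$ by interpreting each $(\bar L,\bar U)$ as its pair $(X,Y)$, simultaneously for all instances. Then $\sI\geqp\sA_\omega$. The definitions of kinds (a) and (b), and those in $\Delta_\omega$, contain only predicates of $\sS_0$. So their truth values and stable operators are the same over $\sI$ as over $\sI_n$. With \eqref{eq:copy}, it follows that $\sI$ satisfies every definition in $\Gamma_\omega$.

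It remains to check the other limit formulae. The first-order ones have their refuting values in $\sI$, by Lemma~\ref{lem:fo}. Let $\Psi\in\Delta_\omega$ be a definition, with defined predicates $\bar P$. The schedule ensures that (alt) is applied to it on the branch, say with $\bar L,\bar U$. Then $(\bar L^{\sI},\bar U^{\sI})$ is an oscillating pair of $\Psi$. The first-order formula $\bar P\equiv\bar L$ lies in $\Delta_\omega$, so it is false in $\sI$. By Proposition~\ref{prop:osc}(3), $\Psi$ is false in $\sI$.

Thus all atoms and definitions among the limit formulae have their refuting values in $\sI$. By induction along supports, so do all limit formulae. In particular, $\sI$ refutes $\sS_0$.
\end{proof}

\subsection{Propositional Sequents}\label{app:prop}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Let $\Gamma\vdash\Delta$ be valid and propositional, let $\Pi$ be a cut set, and let $\sS_0$ be $\EM(\Pi),\Gamma\vdash\Delta$. Reserve in advance separate fresh tuples $\bar L,\bar U$ for each definition in $\sS_0$, and always use them for (alt). This is legal, because (alt) is applied to a given definition at most once per branch.

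All formulae in the search tree then lie in a finite set $F$. It consists of the subformulae of $\sS_0$, of the reserved copies and of the formulae $\bar P\equiv\bar L$, where the heads and bodies of a definition count as subformulae. Only finitely many tasks concern just formulae in $F$, say $m$, and no other task can ever be performed. We may therefore use a schedule that repeats these tasks with period $m$ (adding an idle task if $m=0$). The proof of Theorem~\ref{thm:complete} applies unchanged and shows that the search tree is a proof.

The subtree at a node is determined by its sequent, its depth modulo the period, and the set of definitions to which (alt) has already been applied. There are finitely many such triples. Identifying nodes with the same triple gives a \gccyc-proof of $\sS_0$. Finally, cut away $\EM(\Pi)$.
\end{proof}

\section{Cut-Free Provability}\label{app:cutfree}

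\begin{proof}[Proof of Theorem~\ref{thm:cutfree}]
By Remark~\ref{rem:sc}, (1) implies (2).

Assume (2). In a cut-free derivation of a simple sequent, definitions occur only as members of antecedents, since every rule other than (cut) and (alt) preserves this property upward. So (alt) is never applicable. By Theorem~\ref{thm:sound}, no three-valued structure refutes the sequent. As $\Phi$ is true in $\wf_\Phi(\sI)$ for every $\sI$, this gives (3).

Assume (3), and consider the search tree of $\Phi,\Gamma\vdash\Delta$. It is cut-free, and all its sequents are simple. Suppose that it is not a proof. Take $\sA_\omega$ as in Appendix~\ref{app:complete}, and any two-valued $\sI\geqp\sA_\omega$. By Lemma~\ref{lem:fo}, all of $\Gamma$ is true and all of $\Delta$ is false in $\sA_\omega$. By Lemma~\ref{lem:key}, the same holds in $\wf_\Phi(\sI)$, contradicting (3). So the search tree is a proof, and Remark~\ref{rem:sc} gives (1).
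\end{proof}

\end{document}
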